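# Large-amplitude solutions of the Vlasov–Poisson–Boltzmann system in arbitrary smooth bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Vlasov–Poisson–Boltzmann system with diffuse reflection in a bounded $C^3$ domain, without assuming convexity. For initial data of arbitrarily large amplitude and small relative entropy, with no regularity, we prove that global bounded solutions exist and that all of them converge exponentially to equilibrium. Under an additional condition, which allows jumps, vacuum and large charge density, we prove that the solution is unique among all bounded solutions. This settles the large-amplitude problem posed by J.-i. Kim and D. Lee, and removes convexity from the well-posedness theory of Cao, Kim and Lee.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with $C^3$ boundary and outer normal $n$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The Vlasov–Poisson–Boltzmann (VPB) system with diffuse reflection is

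$$DF:=\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F),\tag{1.1}$$

$$F=\mu z\quad\text{for }x\in\partial\Omega,\ n\cdot v<0,\qquad z(t,x)=\sqrt{2\pi}\int F\,(n\cdot v)_+\,dv,\tag{1.2}$$

$$E=-\nabla\phi,\qquad-\Delta\phi=\rho-1,\qquad\rho=\int F\,dv.\tag{1.3}$$

The potential satisfies either the Dirichlet condition $\phi=0$, or the Neumann condition $\partial_n\phi=0$ with $\int_\Omega\phi=0$. The collision operator is $Q(F,G)=Q^+(F,G)-\nu_FG$, where

$$Q^+(F,G)(v)=\iint_{\mathbb R^3\times S^2}B\,F(u')G(v')\,d\sigma\,du,\qquad\nu_F(v)=\iint B\,F(u)\,d\sigma\,du,$$

with $v'=v-((v-u)\cdot\sigma)\sigma$ and $u'=u+v-v'$. We assume that $B=|v-u|^\gamma b_0\big(\sigma\cdot\frac{v-u}{|v-u|}\big)$, where $0\le\gamma\le1$, $b_0$ is even, and $0<b_0(s)\le C|s|$ almost everywhere. Hard spheres are included.

Fix $\beta>3$. Put $\langle v\rangle=(1+|v|^2)^{1/2}$, $W_\beta=\langle v\rangle^{-\beta}\sqrt\mu$ and $F=\mu+\sqrt\mu f$.

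A *solution* on $[0,T]$ is a distributional solution with $0\le F\le CW_\beta$ for some $C$, whose traces satisfy (1.2) and the initial condition. Such solutions are also mild solutions, by Lemma 2.1. A global solution is a solution on every $[0,T]$.

We consider data with

$$F_0\ge0,\qquad\iint F_0=|\Omega|,\qquad|F_0-\mu|\le MW_\beta,\tag{1.4}$$

where $M\ge1$ is arbitrary. The relative entropy is $\mathcal H(F_0)=\iint\big(F_0\log(F_0/\mu)-F_0+\mu\big)$. All constants may depend on $\Omega$, $B$ and $\beta$.

### Results

**Theorem 1 (existence and relaxation).** There are $C,\lambda_0>0$, and for every $M$ there is $\varepsilon(M)>0$, with the following property. If $F_0$ satisfies (1.4) and $\mathcal H(F_0)\le\varepsilon(M)$, then (1.1)–(1.3) has a global solution. Every solution with datum $F_0$ satisfies

$$\|\langle v\rangle^\beta f(t)\|_{L^\infty}\le Ce^{CM}e^{-\lambda_0t},\qquad\|f(t)\|_{L^2}\le C_Me^{-\lambda_0t}\|f_0\|_{L^2}.\tag{1.5}$$

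For uniqueness we use one further condition.

**(R)** For each $0<r\le1$ there is a Borel function $g_r$ on $\Omega$ such that

$$|F_0(x,v)-F_0(x',v')|\le g_r(x)e^{-|v|^2/5}\quad\text{whenever }|x-x'|+|v-v'|\le r,$$

and $\int_{\Omega\cap B(x_0,R)}g_r\le MrR^2$ for every ball $B(x_0,R)$.

**Theorem 2 (uniqueness).** Let $F_0$ satisfy (1.4) and (R).

(a) Without any smallness assumption, there is exactly one solution on $[0,\tau]$, for some $\tau=\tau(M)>0$.

(b) There is $\varepsilon'(M)>0$ such that, if $\mathcal H(F_0)\le\varepsilon'(M)$, there is exactly one global solution. It satisfies (1.5), $\rho(t)\in C^{1/4}(\overline\Omega)$ for $t>0$, and $\int_0^\infty(1+t)\|E(t)\|_{W^{1,\infty}}dt<\infty$.

(c) In either case, let $\tilde F$ be any solution with $|F_0-\tilde F_0|\le\delta_0\sqrt\mu$, where $\delta_0\le1$. On a common interval of existence $(0,T]$ we have $\|F(t)-\tilde F(t)\|_{L^1}\le Ct^{-1/2}\delta_0^{\,c}$. Here $C,c>0$ depend on $T$, $M$ and the bound on $\tilde F$.

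Condition (R) is compatible with large amplitude and small entropy. For $K\ge-1$, the data

$$F_0=c_\epsilon\big(1+K\mathbf 1_{B(x_*,\epsilon)}(x)\big)\mu(v),$$

normalized by $c_\epsilon$, satisfy (1.4) and (R) with $M$ independent of small $\epsilon$. Indeed, one can take $g_r=C_K(r+\mathbf 1_{||x-x_*|-\epsilon|\le r})$. Their entropy is $O(\epsilon^3)$. Data with $|\nabla_{x,v}F_0|\le C\sqrt\mu$ also satisfy (R). No compatibility condition at the boundary is needed.

Under (1.4), small entropy is equivalent to small $\|f_0\|_2$. This follows from

$$\mathcal H\le\|f_0\|_2^2,\qquad\|F_0-\mu\|_1^2\le2|\Omega|\mathcal H,\qquad\|f_0\|_2^2\le C_RM\|F_0-\mu\|_1+CM^2R^{3-2\beta}.$$

We work with $\|f_0\|_2$ from now on.

### Previous results

*Small data.* Guo [11] solved VPB near $\mu$ on the torus. For diffuse reflection, the main result is due to Cao, Kim and Lee [1]. It requires a uniformly convex domain, the Neumann condition, a compatibility condition, and data small in both a weighted $L^\infty$ norm and a weighted $W^{1,p}$ norm. The recent work of Chen and Jin [3] treats inflow conditions and stationary states. It also assumes strict convexity and small regular data, together with an external field of favorable sign.

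Convexity is a real restriction on these methods, because solutions of the Boltzmann equation develop discontinuities in non-convex domains [14]. To our knowledge, Theorem 2 is new in non-convex domains even for small smooth data, and even locally in time.

*Large data.* Renormalized solutions exist [18], but that theory gives neither boundedness nor uniqueness. Without a self-consistent field, large-amplitude solutions of small entropy or small $L^2$ norm were constructed in [7, 8]. A prescribed potential was added in [19, 15].

Kim and Lee [15] single out the large-amplitude problem for VPB with boundary as "the most intriguing problem" in this direction. The closest subsequent result is that of Jiang, Wang and Xiong [13], for two species on the torus. It assumes Lipschitz data that are small in $L^1_xL^\infty_v$. It also assumes that the charge imbalance is small in $L^\infty$, depending on the Lipschitz norm. Our theorems allow a large charge density.

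We do not treat an additional external potential, and we do not claim uniqueness without (R).

### Method

There are two main new ingredients.

1. For bounded densities the field is only log-Lipschitz, so the change of variables in Guo's $L^2$–$L^\infty$ method [12] is unavailable. Lemma 5.1 replaces it by a stopping-time argument that needs only smallness of $\nabla E$ in $L^2$.
2. For uniqueness we never differentiate $F$. We estimate its local oscillation in $L^1$ against the weight $|X(T)-x_0|^{-\alpha}$, which is constant along trajectories. With $\alpha=5/2$ this gives a Hölder density. With $\alpha=2$ the weight controls the field, and grazing trajectories cost one logarithm. Osgood's lemma tolerates this loss.

We also use ideas from other work:

- maximal functions along trajectories, from Crippa and De Lellis [4];
- modified weights at the wall, from [2, 17];
- macroscopic test functions, from [9];
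- smallness of velocity averages for large-amplitude solutions, from [7, 8];
- control of the characteristics by decay of the field, from [1];
- Osgood-type uniqueness for Vlasov–Poisson, as in [16].

## 2. Preliminaries

Fix $d\in C^2(\mathbb R^3)$ with $|\nabla d|\le1$ and bounded second derivatives, positive in $\Omega$, negative outside $\overline\Omega$, and equal to the signed distance near $\partial\Omega$. Thus $n=-\nabla d$.

### 2.1. The field

Let $\mathsf G$ be the Green operator of (1.3). In the Neumann case it annihilates constants. We use the classical Calderón–Zygmund, Schauder and Green function estimates:

$$\|\mathsf Gg\|_{W^{2,q}}\le Cq\|g\|_q\quad(2\le q<\infty),\qquad\|\mathsf Gg\|_{C^{2,1/4}}\le C\|g\|_{C^{1/4}},$$

$$|\nabla\mathsf Gg(x_0)|\le C\int_\Omega\frac{|g(x)|}{|x-x_0|^2}\,dx.\tag{2.1}$$

Averaging $\nabla^2\mathsf Gg$ over balls of radius $e^{-4q}$ gives

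$$\|\mathsf Gg\|_{W^{2,\infty}}\le C\big(q\|g\|_\infty+e^{-q}\|g\|_{C^{1/4}}\big)\qquad(q\ge2).\tag{2.2}$$

We extend potentials to $\mathbb R^3$ by Stein's extension operator followed by a fixed cutoff. This is bounded on $W^{k,q}$ for $k\le2$, uniformly in $2\le q\le\infty$.

Call $E=-\nabla\phi$ *admissible* if $\phi$ is supported in a fixed ball and $\sup_t\sup_{q\ge2}q^{-1}\|\phi(t)\|_{W^{2,q}}<\infty$. The field of every solution is admissible. An admissible field is bounded and log-Lipschitz. Hence $\dot X=V$, $\dot V=E(\tau,X)$ has a unique flow $(X,V)(\tau;t,x,v)$ on $\mathbb R^6$. This flow is the locally uniform limit of the flows of mollified fields, so it preserves Lebesgue measure.

### 2.2. Flights

Put

$$\mathcal O=(0,T)\times\Omega\times\mathbb R^3,\qquad\Sigma_\pm=\{(t,x,v):0<t<T,\ x\in\partial\Omega,\ \pm n\cdot v>0\}.$$

Let $\partial_-$ be the union of $\Sigma_-$ and the face $\{t=0\}$, and $\partial_+$ the union of $\Sigma_+$ and the face $\{t=T\}$. Integrals over $\Sigma_\pm$ use $|n\cdot v|\,dt\,dS\,dv$. Integrals over the faces use $dx\,dv$.

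A *flight* is a maximal piece of a trajectory in $\mathcal O$. Its endpoints are denoted $p_\pm=(s_\pm,x_\pm,v_\pm)$.

**Lemma 2.1.** Let $E$ be admissible.

(a) Almost every point of $\mathcal O$, $\partial_-$ or $\partial_+$ belongs to the closure of a flight with $p_\pm\in\partial_\pm$. The map $p_-\mapsto p_+$ preserves measure, and $\int_{\mathcal O}g=\int_{\partial_-}\int_{s_-}^{s_+}g\,d\tau$ for $g\ge0$.

(b) Suppose that $g$ and the distribution $Dg$ are bounded in $\mathcal O$ for bounded $v$. Then $g$ has a representative that is Lipschitz along almost every flight, with derivative $Dg$.

*Proof.* A trajectory with $|V|\le R$ that is tangent to $\partial\Omega$ spends time at least $\eta$ in $\{|d|\le C_R\eta^2,\ |v|\le R\}$. This set has measure $O(\eta^2)$. Such trajectories therefore have measure $O(\eta)$ for every small $\eta$, and form a null set.

Let $G$ be continuous, compactly supported, and zero near $\{\nabla d\cdot v=0\}$. Integrate $\eta^{-1}\mathbf 1_{0<d<\eta}|\nabla d\cdot v|G$ along the flow, use measure preservation, and let $\eta\to0$. This shows that $\int_{\Sigma_\pm}G$ is the integral, over all trajectories, of the sum of $G$ over their crossings of $\Sigma_\pm$. The identity extends to all Borel $G\ge0$. Thus $\int_{\partial_\pm}G$ is the integral over trajectories of $\sum_{\text{flights}}G(p_\pm)$, which proves (a).

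For $\chi\in C_c^\infty(\mathcal O)$, the function $\chi g$ solves a transport equation in the whole space with bounded source. Bounded solutions are unique for divergence-free Sobolev vector fields of linear growth [5]. So $\chi g$ is given by Duhamel's formula along the flow. Countably many $\chi$ give (b). ∎

Traces, and the values $g(t)$ at each time, are defined along flights. By (a), the chain rule and Green's formula $\int_{\mathcal O}Dg=\int_{\partial_+}g-\int_{\partial_-}g$ hold. In particular these are the usual weak traces. A solution of (1.1) satisfies, for almost every $p=(s,x,v)$ in $\mathcal O$ or $\partial_+$,

$$F(p)=e^{-\int_{s_-}^s\nu_F}F(p_-)+\int_{s_-}^se^{-\int_\tau^s\nu_F}Q^+(F,F)\,d\tau.\tag{2.3}$$

Condition (1.2) gives zero mass flux. Hence $\frac d{dt}\int\rho\varphi=\int\jmath\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega)$, where $\jmath=\int vF\,dv$. Mass is conserved. By (2.1) and duality, $\phi=\mathsf G(\rho-1)$ satisfies

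$$\|\phi\|_{W^{1,\infty}}+\|\partial_t\phi\|_\infty\le C\big(\|\rho-1\|_4+\|\jmath\|_4\big).\tag{2.4}$$

### 2.3. Collisions

Let $\nu=\nu_\mu\simeq\langle v\rangle^\gamma$ and $\nu_0=\inf\nu>0$. Define

$$\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g),\qquad Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu).$$

Write $|\cdot|_2$, $|\cdot|_\nu$ and $|\cdot|_*$ for the norms of $L^2(dv)$, $L^2(\nu\,dv)$ and $L^2(\langle v\rangle^{-\beta}dv)$.

Let $\mathbf P$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. The operator $L$ is symmetric, and $(Lf,f)\ge c|f-\mathbf Pf|_2^2$ (see [10]).

**Lemma 2.2.**

(i) Let $0<c_1<c_2$, $G\ge0$ and $G_0=e^{-c_2|v|^2}$. Then

$$e^{c_1|v|^2}\big[Q^+(G_0,G)+Q^+(G,G_0)+G_0\nu_G\big](v)\le C\int\frac{e^{-c|\xi|^2-c(v\cdot\xi/|\xi|)^2}}{|\xi|}\,e^{c_1|v+\xi|^2}G(v+\xi)\,d\xi,$$

with constants locally uniform in $c_1$.

(ii) Let $\beta'>2$ and $[G]=\sup_v\int|G(u)|\mu(u)^{-1/2}|v-u|^{-1}du$. Then

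$$|Q^+(G_1,G_2)|\le CW_{\beta'}\big(\|G_1/W_{\beta'}\|_\infty[G_2]+\|G_2/W_{\beta'}\|_\infty[G_1]\big).$$

Moreover, $[G]\le C\|G/W_{\beta'}\|_\infty$ and $[G]\le C|G/W_\beta|_*$.

(iii) $|(\Gamma(f,f),g)|\le C|f|_2|f|_\nu|g|_\nu$.

*Proof.* Write $v'=v+\xi$ and $u'=v+\xi'$, so that $\xi\perp\xi'$ and $u=v+\xi+\xi'$. In these Carleman variables,

$$B\,d\sigma\,du\le C|\xi+\xi'|^{\gamma-1}\delta(\xi\cdot\xi')\,d\xi\,d\xi'.$$

This bound is symmetric in $\xi$ and $\xi'$. It is at most $C|\xi|^{-1}(1+|\xi'|^{-1})$ times $d\xi$ times area measure on $\xi^\perp$.

For (i), put $y=v\cdot\xi/|\xi|$. The integral of $(1+|\xi'|^{-1})G_0(v+\xi')$ over $\xi^\perp$ is at most $Ce^{-c_2y^2}$. After inserting the weights, the exponent is $-(c_2y^2+2c_1y|\xi|+c_1|\xi|^2)$, which is negative definite. The term $G_0\nu_G$ is immediate.

For (ii), use $\mu(u')\mu(v')=\mu(u)\mu(v)$ and $\langle v\rangle^{\beta'}\le C(\langle u'\rangle^{\beta'}+\langle v'\rangle^{\beta'})$. The integral of $(1+|\xi'|^{-1})\sqrt\mu(u)$ over $\xi^\perp$ is bounded, which gives the first claim. The bounds on $[G]$ follow from Hölder's inequality.

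For (iii), use Cauchy–Schwarz, the pre-post collisional change of variables, and $B\le C(\nu(u)+\nu(v))$. ∎

### 2.4. A weight that makes the wall contractive

Suppose that $|\phi|\le A$. For $0<\kappa\le1$ put

$$\Psi=e^{-\phi}\mu\Big(1+\kappa\frac{\nabla d\cdot v}{\langle v\rangle^2}\Big)+\kappa'e^{-\phi/2}W_\beta.$$

On $\Sigma_-$ we have $\Psi\ge e^{-\phi}\mu$. Also

$$\sqrt{2\pi}\,e^\phi\int\Psi\,(n\cdot v)_+dv\le1-c\kappa+C\kappa'e^{A/2}.$$

Choose $\kappa'=\kappa'(\kappa,A)>0$ so that the right side equals some $q_0<1$. Then $\Psi\simeq W_\beta$. Since $D(\phi+|v|^2/2)=\partial_t\phi$,

$$|D\Psi|\le C(\kappa+|E|+|\partial_t\phi|)\Psi,\tag{2.5}$$

with $C$ independent of $\kappa$ and $A$.

If $G$ satisfies (1.2) and $h=|G|/\Psi$, then

$$h|_{\Sigma_-}\le\int h\,d\pi,\qquad d\pi=\sqrt{2\pi}\,e^\phi\Psi\,(n\cdot v)_+dv,\qquad\int d\pi\le q_0.\tag{2.6}$$

This gives a maximum principle. If $h$ is bounded and $Dh+\lambda h\le g(t)$, where $\lambda\in\mathbb R$ and $g\ge0$, then

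$$\|h(t)\|_\infty\le y(t),\qquad\text{where }y'+\lambda y=g,\quad y(0)=\|h(0)\|_\infty.\tag{2.7}$$

Indeed, $e^{\lambda t}(h-y)_+$ is nonincreasing along flights. By (2.6), its essential supremum is at most $q_0$ times itself, and hence is zero.

All of this also holds with $\beta-1$ in place of $\beta$.

## 3. Local existence

Let $\chi_j$ be a mollifier in $x$ at scale $1/j$.

**Proposition 3.1.** Let $0\le F(T_1)\le A_0W_\beta$ have mass $|\Omega|$. There are $\tau_0,A_1>0$, depending only on $A_0$, such that (1.1)–(1.2) with the retarded potential

$$\phi^j(t)=\chi_j*\mathsf G\big(\rho^j(\max\{t-1/j,T_1\})-1\big)$$

has a solution $0\le F^j\le A_1W_\beta$ on $[T_1,T_1+\tau_0]$. A subsequence converges weakly-$*$ to a solution of (1.1)–(1.3), and $E^j\to E$ in $L^1_tL^\infty_x$.

*Proof.* First let the potential be given, with $|\phi|\le A$ and $|\nabla\phi|+|\partial_t\phi|\le A'$. Take $\kappa=1$ and iterate

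$$DF_{k+1}+\nu_{F_k}F_{k+1}=Q^+(F_k,F_k),$$

with (1.2) and the given datum. Each linear problem is solved by iterating the boundary condition. By (2.5) and (2.6), that iteration is a contraction for the norm $\sup e^{-C(1+A')t}|G|/\Psi$, and it preserves positivity.

By (2.7) and Lemma 2.2(ii), the norms $y_k=\|F_k/\Psi\|_\infty$ satisfy

$$y_{k+1}(t)\le y_{k+1}(T_1)+C_A\int_{T_1}^t\big((1+A')y_{k+1}+y_k^2\big).$$

So $F_k\le A_1W_\beta$ for a time depending on $A_0,A,A'$, where $A_1$ depends only on $A_0$ and $A$. The source in the equation for $F_{k+1}-F_k$ is bounded by $CW_{\beta-1}\|(F_k-F_{k-1})/W_{\beta-1}\|_\infty$. Hence the iteration converges in that weaker norm.

Now take $A=C(1+A_0)\ge\|\phi^j(T_1)\|_\infty+1$. Then take $A'=C(1+A_1)$ according to (2.4), and require $\tau_0\le1/A'$. The preceding construction gives $F^j$ successively on intervals of length $1/j$, with all these bounds preserved.

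We have $(\partial_t+v\cdot\nabla_x)F^j=Q(F^j,F^j)-\operatorname{div}_v(E^jF^j)$, with $F^j$, $Q(F^j,F^j)$ and $E^jF^j$ bounded in $L^2$. By the averaging lemma [6], the averages of $F^j$ against smooth compactly supported functions of $v$ are bounded in $H^{1/4}_{\rm loc}$ in $(t,x)$. Along a subsequence, all averages against bounded functions of $v$ therefore converge strongly in $L^4_{t,x}$. This gives the convergence of the fields.

For $\psi\in C_c^\infty(\mathbb R^3)$, we can write $\int Q(F^j,F^j)\psi\,dv=\iint F^j(u)F^j(v)K_\psi(u,v)\,du\,dv$ with $|K_\psi|\le C\langle u\rangle\langle v\rangle$. Approximating $K_\psi$ by finite sums of products shows that this term converges. Finally, the traces converge weakly-$*$. Green's formula identifies their limits, and the linear condition (1.2) persists. ∎

## 4. Estimates in $L^2$

For a solution of (1.1)–(1.3), put $N(t)=\|\langle v\rangle^\beta f(t)\|_\infty$. The perturbation satisfies

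$$Df-\tfrac12E\cdot v\,f+Lf=E\cdot v\sqrt\mu+\Gamma(f,f).\tag{4.1}$$

**Proposition 4.1.** There is $N_*>0$ such that the following hold.

(a) If $|\phi|\le1$ and $N\le\bar N$ on $[s,t]$, then $\|f(t)\|_2\le Ce^{C\bar N(t-s)}\|f(s)\|_2$.

(b) If $N\le N_*$ on $[s,t]$, then $\|f(t)\|_2\le Ce^{-c(t-s)}\|f(s)\|_2$.

*Proof.* Write $\mathbf Pf=(\mathsf a+\mathsf b\cdot v+\mathsf c(|v|^2-3))\sqrt\mu$, so that $\mathsf a=\rho-1$ and $\mathsf b=\jmath$. Put

$$\mathcal E=\iint e^\phi f^2+\int_\Omega|\nabla\phi|^2,\qquad\mathcal D^2=\|f-\mathbf Pf\|_2^2+\int_{\partial\Omega}\int\big(f-(z-1)\sqrt\mu\big)^2(n\cdot v)_+.$$

Multiply (4.1) by $2e^\phi f$, and use $\frac d{dt}\int|\nabla\phi|^2=-2\int E\cdot\mathsf b$. For $|\phi|\le1$ this gives

$$\mathcal E'+c\mathcal D^2\le\iint e^\phi\big(\partial_t\phi\,f^2+2f\,\Gamma(f,f)\big)+2\int(e^\phi-1)E\cdot\mathsf b\le CN\|f\|_2^2.\tag{4.2}$$

Here we used (2.4), Lemma 2.2(iii), and $|f|_\nu^2\le|f|_2|\nu f|_2\le CN|f|_2$. Since $\mathcal E\simeq\|f\|_2^2$, part (a) follows.

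Assume now that $N$ is small, and put $\mathcal R=\mathcal D+N\|f\|_2$. Let $\psi$ be $\sqrt\mu$ times a polynomial in $v$ with coefficients $\varphi(t,x)$. Green's formula and the trace theorem give

$$\frac d{dt}\iint f\psi=\iint\big(f\partial_t\psi+\mathbf Pf\,v\cdot\nabla_x\psi+E\cdot v\sqrt\mu\,\psi\big)-\int_{\partial\Omega}(z-1)\int\sqrt\mu\,\psi\,n\cdot v+O(\mathcal R\|\varphi\|_{H^1}).\tag{4.3}$$

Testing (4.1) with coefficients in $H_0^1$ also gives $\|\partial_t\mathsf b\|_{H^{-1}}+\|\partial_t\mathsf c\|_{H^{-1}}\le C\|f\|_2$.

Solve

$$-\Delta\varphi_{\mathsf c}=\mathsf c,\qquad-\Delta\varphi_{\mathsf b}-\nabla\operatorname{div}\varphi_{\mathsf b}=\mathsf b,\qquad-\Delta\varphi_{\mathsf a}=\mathsf a.$$

Use Dirichlet conditions for the first two problems. Use the Neumann condition for the third, which is possible because $\int\mathsf a=0$. All three solutions are bounded in $H^2$ by $C\|f\|_2$. Moreover,

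$$\|\nabla\partial_t\varphi_{\mathsf c}\|_2+\|\nabla\partial_t\varphi_{\mathsf b}\|_2\le C\|f\|_2,\qquad\|\nabla\partial_t\varphi_{\mathsf a}\|_2\le\|\mathsf b\|_2.$$

Let $I_{\mathsf c},I_{\mathsf b},I_{\mathsf a}$ be $\iint f\psi$ for, respectively,

$$\psi=(|v|^2-5)\,v\cdot\nabla\varphi_{\mathsf c}\sqrt\mu,\qquad\psi=(v\otimes v-\mathrm{Id}):\nabla\varphi_{\mathsf b}\sqrt\mu,\qquad\psi=v\cdot\nabla\varphi_{\mathsf a}\sqrt\mu.$$

The boundary integral in (4.3) vanishes in each case. The reasons are, in order, $\int(|v|^2-5)v_iv_j\mu=0$, parity, and the Neumann condition. The field term vanishes in the first two cases and equals $-\int|\nabla\phi|^2\le0$ in the third.

The terms $\iint\mathbf Pf\,v\cdot\nabla_x\psi$ equal $-10\|\mathsf c\|_2^2$, $-\|\mathsf b\|_2^2$ and $-\int(\mathsf a+2\mathsf c)\mathsf a$. In the term $f\partial_t\psi$, the part $\mathbf Pf$ contributes nothing in the first case, only $\mathsf c$ in the second, and only $\mathsf b$ in the third. Therefore

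$$\begin{aligned}I_{\mathsf c}'&\le-10\|\mathsf c\|_2^2+C\mathcal R\|f\|_2,\\ I_{\mathsf b}'&\le-\|\mathsf b\|_2^2+C(\|\mathsf c\|_2+\mathcal R)\|f\|_2,\\ I_{\mathsf a}'&\le-\|\mathsf a\|_2^2+\|\mathsf b\|_2^2+C(\|\mathsf c\|_2+\mathcal R)\|f\|_2.\end{aligned}$$

For a small fixed $\eta$, the functional $I=I_{\mathsf c}+\eta I_{\mathsf b}+\frac\eta2I_{\mathsf a}$ satisfies $|I|\le C\|f\|_2^2$ and $I'\le-c\|f\|_2^2+C\mathcal R^2$. Add a small multiple of $I$ to $\mathcal E$ and use (4.2). This proves (b) for small $N_*$. ∎

## 5. Proof of Theorem 1

### 5.1. Dispersion without a Lipschitz field

**Lemma 5.1.** Let $E$ be admissible on $[0,T]$, and put $e_0=\sup_t\|\nabla E(t)\|_{L^2(\mathbb R^3)}$. For $0<\tau\le t\le T$, every $x\in\mathbb R^3$, and every Borel set $S$,

$$\big|\{|v|\le R:X(t-\tau;t,x,v)\in S\}\big|\le C\tau^{-3}|S|+CR^{3/2}T^{1/2}e_0.\tag{5.1}$$

Consequently, given $\eta>0$, if $e_0$ is small enough depending on $\eta$ and $T$, then every Borel $g\ge0$ satisfies

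$$\sup_{t,x}\Big|\int_0^tg(s,X(s;t,x,\cdot))\,ds\Big|_*\le\eta\sup g+C_{\eta,T}\sup_s\|g(s)\|_{L^2}.\tag{5.2}$$

*Proof.* Assume first that $E$ is smooth in $x$, with bounded derivatives. Let $\Xi(s,\cdot)$ be a suitable multiple of the Hardy–Littlewood maximal function of $|\nabla E(s)|$. Then $\|\Xi(s)\|_2\le Ce_0$, and

$$|E(s,y)-E(s,y')|\le\big(\Xi(s,y)+\Xi(s,y')\big)|y-y'|.$$

Put $Y(\tau,v)=X(t-\tau;t,x,v)$ and

$$I(\tau,v)=\int_0^\tau s\,\Xi(t-s,Y(s,v))\,ds,\qquad G_\tau=\{|v|\le R:I(\tau,v)\le1/8\}.$$

For $v,u\in G_\tau$, let $Z=Y(\cdot,v)-Y(\cdot,u)$ and $K=\sup_{0<s\le\tau}|Z(s)|/s$. The equation of motion gives $|Z(s)+s(v-u)|\le sK/4$ for $s\le\tau$. Hence $K\le\frac43|v-u|$, and

$$|Z(\tau)|\ge\tfrac23\tau|v-u|.$$

It follows that

$$|\{v\in G_\tau:Y(\tau,v)\in S\}|\le C\tau^{-3}|S|.\tag{5.3}$$

This bound in turn controls the velocities that leave $G_\tau$. Since $I$ is continuous and nondecreasing in $\tau$, Cauchy–Schwarz and (5.3) give

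$$\frac18\big|\{|v|\le R\}\setminus G_t\big|\le\int_0^ts\int_{G_s}\Xi(t-s,Y(s,v))\,dv\,ds\le CR^{3/2}e_0\int_0^ts^{-1/2}ds.$$

This proves (5.1) for smooth fields.

For general $E$, mollify. The flows converge, so Fatou's lemma gives (5.1) for open $S$. Outer regularity extends it to Borel sets.

By the layer-cake formula,

$$\int_{|v|\le R}g(t-\tau,Y(\tau,v))^2dv\le C\tau^{-3}\|g(t-\tau)\|_2^2+CR^{3/2}T^{1/2}e_0\sup g^2.$$

To get (5.2), bound $g$ by its supremum when $\tau$ is small or $|v|>R$, and use this inequality on the rest. ∎

### 5.2. An estimate on finite time intervals

Put $\lambda=\nu_0/4$. In §2.4 take $A=1$, and fix $\kappa$ so small that $|D\Psi|\le2\lambda\Psi$ whenever $|E|+|\partial_t\phi|\le\kappa$. As long as $|\phi|\le1$, define

$$h=\frac{|F-\mu|}\Psi,\qquad U(t)=\|h(t)\|_\infty\simeq N(t),\qquad\bar h(t,x)=|h(t,x,\cdot)|_*.$$

Note that $\|\phi\|_\infty\le C\|f\|_2$, so the condition $|\phi|\le1$ holds when $\|f\|_2$ is small.

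**Proposition 5.2.** There is $C_1\ge1$ with the following property. For all $T,\bar U,\eta>0$ there are $\varepsilon_1,C_2>0$ such that, if a solution on $[t_0,t_1]$ with $t_1-t_0\le T$ satisfies

$$U^*:=\sup U\le\bar U,\qquad Y^*:=\sup\|f\|_2\le\varepsilon_1,$$

then on that interval

$$U(t)\le C_1e^{C_1U(t_0)}\big(e^{-\lambda(t-t_0)}U(t_0)+\eta U^*+C_2Y^*\big).\tag{5.4}$$

*Proof.* Take $t_0=0$, and decrease $\eta$ so that $\eta T\bar U\le1$. By (2.4),

$$\|E\|_\infty+\|\partial_t\phi\|_\infty\le C(U^*Y^*)^{1/2}\le\kappa$$

for small $\varepsilon_1$. Also $\|\nabla E\|_2\le CY^*$.

The function $G=F-\mu$ satisfies (1.2) and

$$DG+\nu_FG=Q^+(\mu,G)+Q^+(G,\mu)-\mu\nu_G+Q^+(G,G)+E\cdot v\,\mu.$$

We have $\nu_F\ge0$ and $\nu_F\ge\nu(1-C\bar h)$. Hence $\nu_F\ge\nu_0-C\bar h$.

Apply Lemma 2.2(i) with $c_1=1/4$ and $c_2=1/2$. It bounds the three linear collision terms by $CW_\beta U/\langle v\rangle$. By Cauchy–Schwarz it also bounds them by $CW_\beta\langle v\rangle^{\beta/2}\bar h$. Lemma 2.2(ii) bounds the quadratic term by $CW_\beta U\bar h$. Thus, for every $R\ge1$,

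$$Dh+2\lambda h\le g_R(t,x):=\frac CRU+(C_R+CU)\bar h+C|E|.\tag{5.5}$$

*Step 1: the velocity average.* Put

$$\mathcal G(t,x,v)=\int_0^t(g_R\mathbf 1_\Omega)(s,X(s;t,x,v))\,ds,\qquad\mathcal G^*=\sup_{t,x}|\mathcal G|_*,\qquad Z^*=\operatorname*{ess\,sup}_{\Sigma_-}e^{2\lambda t}h.$$

Integration along flights gives $h\le e^{-2\lambda t}\max\{U(0),Z^*\}+\mathcal G$, in the interior and on $\Sigma_+$. By (2.6),

$$Z^*\le q_0\max\{U(0),Z^*\}+Ce^{2\lambda T}\mathcal G^*.$$

Therefore $\bar h\le Ce^{-2\lambda t}U(0)+C_T\mathcal G^*$.

Splitting the velocities into small and large ones gives $\|\bar h(t)\|_2\le\eta''U^*+C_{\eta''}Y^*$ for any $\eta''>0$. By (5.2), for any $\eta'>0$ and small enough $\varepsilon_1$,

$$\mathcal G^*\le CT\Big(\frac{U^*}R+(U^*Y^*)^{1/2}\Big)+(C_R+C\bar U)\Big(C\eta'U^*+C_{\eta',T}\big(\eta''U^*+C_{\eta''}Y^*\big)\Big).$$

Choose $R$, $\eta'$ and $\eta''$ in this order, and use Young's inequality. We obtain

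$$\|\bar h(t)\|_\infty\le Ce^{-2\lambda t}U(0)+\eta U^*+C_2Y^*.\tag{5.6}$$

Decrease $\varepsilon_1$ so that $C_2T\varepsilon_1\le1$. Then $\int_0^{t_1}\|\bar h\|_\infty\le CU(0)+2$.

*Step 2: the amplitude.* Use (5.5) with a fixed $R$ such that $C/R\le\lambda$, and note that $\|E\|_\infty\le C\|\bar h\|_\infty$. By (2.7), $U\le y$, where $y(0)=U(0)$ and

$$y'\le-\lambda y+C(1+y)\|\bar h\|_\infty.$$

Gronwall's lemma and (5.6) give (5.4). ∎

### 5.3. Conclusion

For any solution with $|\phi|\le1$, the derivation of (5.5) gives $Dh\le C(1+U)U$ without further smallness. So $U(t)\le e^{C(t-s)}U(s)$ for $s\le t$, with a constant depending on the solution. Thus $U$ has no upward jumps. Also $\|f\|_2$ is continuous, by Green's formula. These facts justify the two continuity arguments below.

*Small amplitude.* Let $K=C_1e^{C_1}$, and choose $T_2$ with $Ke^{-\lambda T_2}\le1/4$. Apply Proposition 5.2 with $T=T_2$, $\bar U=1$ and $\eta=1/(8K^2)$. Choose $n_*\le1$ so that $U\le n_*$ implies $N\le N_*$, $\|f\|_2\le\varepsilon_1$ and $|\phi|\le1/2$.

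Suppose that $U\le n_*$ on $[t_0,t_1]$. Divide this interval into windows of length $T_2$, the last possibly shorter. Let $U_k$ be the value of $U$ at the start of the $k$th window, and $Y_k$ the supremum of $\|f\|_2$ on it. Proposition 4.1(b) gives $Y_k\le Ce^{-ck}U(t_0)$. By (5.4),

$$\sup_{k\text{th window}}U\le2K(U_k+C_2Y_k),\qquad U_{k+1}\le\tfrac12U_k+CY_k.$$

Hence $U(t)\le C_3e^{-\lambda_0(t-t_0)}U(t_0)$, for fixed $C_3\ge1$ and $0<\lambda_0\le\lambda$. If $U(t_0)\le n_0:=n_*/(2C_3)$, this bound persists for all later times.

*Large amplitude.* For small $\|f_0\|_2$ we have $U(0)\le M':=CM$. Put $K'=C_1M'e^{C_1M'}$ and $\bar U=4K'$, and define $T$ by $K'e^{-\lambda T}=n_0/2$. Choose $\eta$ with $C_1e^{C_1M'}\eta\bar U\le n_0/4$. Let $\varepsilon_1,C_2$ be the corresponding constants in Proposition 5.2.

As long as $t\le T$, $U\le\bar U$ and $\|f\|_2\le\varepsilon_1$, Proposition 4.1(a) gives $Y^*\le Ce^{C\bar UT}\|f_0\|_2$. If $\|f_0\|_2$ is small depending on $M$, then $Y^*\le\varepsilon_1/2$ and $C_1e^{C_1M'}C_2Y^*\le n_0/4$. So (5.4) gives

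$$U(t)\le K'e^{-\lambda t}+n_0/2\le2K'e^{-\lambda t}\le\bar U/2.$$

These bounds therefore hold up to time $T$, and $U(T)\le n_0$. The small-amplitude case and Proposition 4.1(b) now give (1.5), after decreasing $\lambda_0$ if necessary.

We have proved (1.5) for every solution on its interval of existence. Proposition 3.1 can therefore be iterated with a fixed time step, which gives a global solution. Theorem 1 is proved. ∎

## 6. An oscillation estimate in arbitrary domains

In this section $F$ and $\tilde F$ solve (1.1)–(1.2) on $[0,T]$ with admissible fields $E$ and $\tilde E$. The fields need not be self-consistent. We assume that

$$0\le F,\tilde F\le A\sqrt\mu,\qquad|E|,|\tilde E|\le A,\qquad|F_0-\tilde F_0|\le\delta_0\sqrt\mu,$$

that $F_0$ satisfies (R), and that

$$\mathcal K(T):=\int_0^T(1+t)\big(\|E\|_\infty+\|\nabla E\|_\infty\big)dt\le\frac13.\tag{6.1}$$

No such bound is assumed on $\tilde E$. Put $\delta=\delta_0+\int_0^T\|E-\tilde E\|_\infty dt$.

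Replace $\tilde F$ on $\mathcal O$, and $\tilde z$ on $(0,T)\times\partial\Omega$, by the upper limits of their averages over shrinking balls. On every open set, their suprema and infima then equal the essential ones.

Say that $p'=(s',x',v')$ is *$r$-close* to $p=(s,x,v)$ if

$$\langle v\rangle|s-s'|+|x-x'|<r,\qquad|v-v'|<\min\{r,1\}.$$

For $p\in\mathcal O\cup\partial_+$ define

$$\omega_r(p)=\sup\big\{|F(p)-\tilde F(p')|:p'\in\mathcal O\text{ is $r$-close to }p\big\}.$$

This function is measurable, nondecreasing in $r$, and at most $Ce^{-|v|^2/5}$. In estimating it, we may ignore a null set of $p'$. Since traces are limits along flights, the bound $|F(p)-\tilde F(p')|\le\omega_r(p)$ also holds for $r$-close points $p'\in\partial_+$ outside a fixed null set.

We use two exponents $\alpha$, each with two functions on $(0,1]$:

$$\begin{array}{lll}\alpha=2:&\ell(r)=r\log(e/r),&\varpi(r)=r\log(e/r),\\ \alpha=5/2:&\ell(r)=r^{1/2},&\varpi(r)=r^{3/4}.\end{array}$$

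Set $\ell=\varpi=1$ for $r\ge1$. In both cases $\sqrt r\,\ell(\sqrt r)\le\varpi(r)$. For $K\ge1$ we have $\ell(Kr)\le K\ell(r)$ and $\varpi(Kr)\le K\varpi(r)$.

**Proposition 6.1.** There is $C_0=C_0(A,M)$ such that, for both values of $\alpha$, all $x_0\in\overline\Omega$ and all $r>\delta$,

$$\iint\frac{\omega_r(T,x,v)}{|x-x_0|^\alpha}\,dx\,dv\le H(T)\varpi(r),\qquad H(T)=T^{-1/2}\exp\big(C_0(1+T)^{C_0}\big).\tag{6.2}$$

*Proof.* In this proof, $C$ denotes constants bounded by a polynomial in $T$, with coefficients depending on $A$ and $M$. The letter $W$ denotes a Gaussian $e^{-c|v|^2}$, where the absolute constant $c>0$ may decrease from line to line. Velocities change by at most $1/3$ along the flow of $E$. So $W$ absorbs powers of $\langle v\rangle$, and may be evaluated at any point of a flight.

**Step 1: weights.** Let $(X,V)$ be the flow of $E$, and put

$$m(s,y,v)=|X(T;s,y,v)-x_0|^{-\alpha},\qquad\bar m(s,y)=(|y-x_0|+T-s)^{-\alpha},$$

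$$\Theta(s,v)=e^{c(s)\langle v\rangle^2},\qquad c(s)=\tfrac1{10}\exp\Big(-2\int_0^s\|E\|_\infty\Big)\in\big[\tfrac1{20},\tfrac1{10}\big].$$

Along trajectories, $m$ is constant and $\Theta$ is nonincreasing. Also $\Theta\omega_r\le CW$.

By (6.1) and the argument leading to (5.3),

$$|X(T;s,y,v)-X(T;s,y,u)-(T-s)(v-u)|\le\tfrac12(T-s)|v-u|.$$

So for $s<T$ there is a unique $v_0=v_0(s,y)$ with $X(T;s,y,v_0)=x_0$. It satisfies $|x_0-y-(T-s)v_0|\le(T-s)/3$. Therefore

$$m\simeq(T-s)^{-\alpha}|v-v_0|^{-\alpha},\qquad\bar m\simeq(T-s)^{-\alpha}\langle v_0\rangle^{-\alpha}.$$

Let $k(\xi)=C|\xi|^{-1}e^{-c|\xi|^2}$ and $\theta(y,v)=|\nabla d(y)\cdot v|/\langle v\rangle$. Since $\alpha<3$, we obtain

$$k*_vm\le Cm,\qquad\bar m\le C\langle v\rangle^\alpha m,\qquad\int Wm\,dv\le C\bar m.\tag{6.3}$$

For $y$ near $\partial\Omega$ we also have

$$\int_{\theta\le\eta}Wm\,dv\le C\ell(\eta)\bar m.\tag{6.4}$$

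To see this, use $|v-v_0|^{-\alpha}\le C\langle v\rangle^\alpha\langle v_0\rangle^{-\alpha}$ where $|v-v_0|\ge1$. That region contributes $C\eta\bar m$. Where $|v-v_0|\le1$, we have $W\le C\langle v_0\rangle^{-4}$, and the domain of integration lies in a slab of width $C\eta\langle v_0\rangle$. The integral of $|v-v_0|^{-\alpha}$ over a planar section of the unit ball at distance $t\le1$ from $v_0$ is at most $C\log(e/t)$ for $\alpha=2$, and $Ct^{-1/2}$ for $\alpha=5/2$. Integration in $t$ proves (6.4).

Finally, if a measure on $\overline\Omega$ gives mass at most $CR^2$ to every ball of radius $R$, a dyadic sum bounds the integral of $\bar m(s,\cdot)$ against it by $C(T-s)^{-1/2}$. Hence

$$\int_{\partial\Omega}\bar m\,dS+\frac1r\int_\Omega\big(r+g_r+\mathbf 1_{d\le r}\big)\bar m\,dy\le C(T-s)^{-1/2}\qquad(0<r\le1).\tag{6.5}$$

**Step 2: entrance times.** Let $\delta<r\le r_0$, where $r_0=1/C$ is small enough. Let $p'$ be $r$-close to $p$. Let $(X,V)$ be the $E$-trajectory through $p$, and $(\tilde X,\tilde V)$ the $\tilde E$-trajectory through $p'$. Their flights start at $p_-$ and $p'_-$. We extend both fields by zero to negative times.

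The trajectories are within $Cr$ of each other at time $s_1=\max\{s,s'\}$. Taylor's formula and (6.1) give

$$\sup_{[0,s_1]}|X-\tilde X|\le Cr+T\delta+\tfrac13\sup_{[0,s_1]}|X-\tilde X|.$$

Thus

$$|X-\tilde X|+|V-\tilde V|<Cr<1\quad\text{on }[0,s_1].\tag{6.6}$$

Put $\mathsf d=d(X)$ and $\tilde{\mathsf d}=d(\tilde X)$. For a suitable constant $C_*\ge1$,

$$|\mathsf d'|\le C_*\langle v\rangle,\quad|\mathsf d''|\le C_*\langle v\rangle^2,\quad|\mathsf d-\tilde{\mathsf d}|\le C_*r,\quad|\mathsf d'-\tilde{\mathsf d}'|\le C_*\langle v\rangle r,$$

where the last two bounds hold on $[0,s_1]$.

Call $p$ *grazing* if, at some $\tau\in[s_-,s]$,

$$\mathsf d(\tau)\le2C_*r\quad\text{and}\quad|\mathsf d'(\tau)|\le5C_*\langle v\rangle\sqrt r.$$

In that case the trajectory lies in $\mathcal N=\{d\le Cr,\ \theta\le C\sqrt r\}$ throughout $[\tau-\sqrt r/\langle v\rangle,\tau]$. Either the flight starts during this interval, or it contains the whole interval. Hence

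$$\mathbf 1_{\{p\text{ grazing}\}}\le\mathbf 1_{\mathcal N}(p_-)+\frac{\langle v\rangle}{\sqrt r}\int_{s_-}^s\mathbf 1_{\mathcal N}\,d\tau.\tag{6.7}$$

Suppose next that $p$ is not grazing. We claim that

$$\begin{aligned}&|s_--s'_-|\le Cr/|n(x_-)\cdot v_-|&&\text{if }s_->0,\\&d(x_-)\le Cr&&\text{if }s_-=0<s'_-.\end{aligned}\tag{6.8}$$

Since $|s-s'|<r/\langle v\rangle$, the condition $|\mathsf d|\le C_*r$ implies $|\mathsf d'|>4C_*\langle v\rangle\sqrt r$ on all of $[s_-,s_1]$.

Let $\tau_0=\max\{s_-,s_-'\}>0$. One of the two trajectories enters $\Omega$ at $\tau_0$. So $|\mathsf d(\tau_0)|\le C_*r$ and $\mathsf d'(\tau_0)\ge-C_*\langle v\rangle r$. It follows that

$$b:=\mathsf d'(\tau_0)>4C_*\langle v\rangle\sqrt r.$$

Put $\tau_1=\tau_0-5C_*r/b$. The bound on $\mathsf d''$ gives $b/2\le\mathsf d'\le3b/2$ on $[\tau_1,\tau_0]$, so $\mathsf d(\tau_1)<-C_*r$. Also $\tau_1<\min\{s,s'\}$, because $b\le C_*\langle v\rangle$.

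If $\tau_1\ge0$, both trajectories are outside $\overline\Omega$ at time $\tau_1$. So in every case $s_-,s'_-\in[\tau_1,\tau_0]$. Since $\mathsf d'(s_-)\le3b/2$ and $\mathsf d(s_-)\le\mathsf d(\tau_0)$, this proves (6.8).

**Step 3: a pointwise inequality.** On $(0,T)\times\partial\Omega$ define

$$\zeta_r(s,y)=\min\{r,1\}+\mathbf 1_{s\le r}+\sup_{|s-s'|+|y-y'|<r}|z(s,y)-\tilde z(s',y')|.$$

We claim that, for $\delta<r\le r_0$ and almost every $p$ in $\mathcal O$ or $\partial_+$,

$$\Theta\omega_r(p)\le\mathfrak b_r(p_-)+\int_{s_-}^sS_r\,d\tau,\tag{6.9}$$

where

$$\mathfrak b_r=\begin{cases}CW\big(r+g_{Cr}+\mathbf 1_{d\le Cr}\big)&\text{on }\{s=0\},\\ CW\big(\zeta_{Cr/\theta}+\mathbf 1_{\mathcal N}\big)&\text{on }\Sigma_-,\end{cases}\qquad S_r=k*_v(\Theta\omega_{Cr})+Cr^{-1/2}W\mathbf 1_{\mathcal N}.$$

For grazing $p$, this follows from (6.7) and the trivial bound $\Theta\omega_r\le CW$.

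For non-grazing $p$, fix $p'$. If exactly one of $s_-$ and $s'_-$ is zero, then by (6.8) one of the indicator terms in $\mathfrak b_r(p_-)$ equals one. The trivial bound again suffices. It also suffices if $s_->0$ and $Cr/\theta(p_-)\ge1$.

By (6.6) and (6.8), two cases remain:

- both flights start at time zero, and $|p_--p'_-|\le Cr$;
- both flights start at the wall, and $|p_--p'_-|<Cr/\theta(p_-)\le1$.

Subtract the two formulas (2.3), and use $|e^{-a}-e^{-a'}|\le|a-a'|$ for $a,a'\ge0$. The initial values are compared by (R) in the first case, and by (1.2) in the second. The time intervals differ by a set of length at most $|s-s'|+|s_--s'_-|$. On that set $\nu_F\le C\langle v\rangle$ and $Q^+(F,F)\le Ce^{-|v|^2/5}$, and likewise for $\tilde F$. After multiplication by $\Theta$, all these contributions are bounded by $\mathfrak b_r(p_-)$.

At a common time $\tau$, put $G(u)=\tilde F(\tau,\tilde X,u+\tilde V-V)$. By (6.6),

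$$G\le Ce^{-|u|^2/5},\qquad|F(\tau,X,u)-G(u)|\le\omega_{Cr}(\tau,X,u).$$

By translation invariance, the gain term and the collision frequency of $\tilde F$ at $(\tau,\tilde X,\tilde V)$ are $Q^+(G,G)(V)$ and $\nu_G(V)$. In (2.3), the difference of the collision frequencies is multiplied by a factor at most $Ce^{-|V|^2/5}$. Now apply Lemma 2.2(i) with $c_1=c(\tau)$ and $c_2=1/5$, and use $\Theta(s,v)\le\Theta(\tau,V)$. The remaining contributions are bounded by $\int k*_v(\Theta\omega_{Cr})\,d\tau$. This proves (6.9).

**Step 4: integration.** Fix $\delta'>\delta$ and $\Lambda\ge1$. Let $J_{\mathcal O}$, $J_\Sigma$ and $J_T$ denote

$$\sup_{r\ge\delta'}\frac1{\varpi(r)}\int e^{-\Lambda s}m\,\Theta\omega_r,$$

with the integral taken over $\mathcal O$, $\Sigma_+$ and $\{s=T\}$, respectively. By (6.3) and (6.5) these quantities are finite, and the radii $r\ge r_0$ contribute at most $C$. Put $J_0=T^{-1/2}$, and note that $1\le CJ_0$.

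Since $n$ is Lipschitz, the definition of $z$ gives

$$\zeta_r(s,y)\le C\min\{r,1\}+\mathbf 1_{s\le r}+C\int\omega_{\langle v\rangle r}(s,y,v)\,(n\cdot v)_+dv.$$

On $2^j\le\langle v\rangle<2^{j+1}$, (6.3) gives $\bar m\le C4^{-j}\Theta m$. Sum over $j$, and use (6.5) together with $\int_0^{\min\{r,T\}}(T-s)^{-1/2}ds\le2rT^{-1/2}$. We obtain

$$\int_0^T\!\!\int_{\partial\Omega}e^{-\Lambda s}\bar m\,\zeta_r\le C(J_0+J_\Sigma)\varpi(r)\qquad(r\ge\delta').\tag{6.10}$$

Now let $\delta'\le r\le r_0$. Split $\Sigma_-$ into the sets $2^{-j-1}<\theta\le2^{-j}$. The measure on $\Sigma_-$ contains the factor $|n\cdot v|=\theta\langle v\rangle$. So (6.4) and (6.10) give

$$\int_{\Sigma_-}e^{-\Lambda s}mW\theta^{-1/4}\zeta_{Cr/\theta}\le C(J_0+J_\Sigma)\sum_{j\ge0}2^{-3j/4}\ell(2^{-j})\,\varpi(C2^jr)\le C(J_0+J_\Sigma)\varpi(r).\tag{6.11}$$

The extra factor $\theta^{-1/4}\ge1$ will be used below.

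By (6.4) and (6.5), the grazing terms satisfy

$$\int_{\Sigma_-}mW\mathbf 1_{\mathcal N}+r^{-1/2}\int_{\mathcal O}mW\mathbf 1_{\mathcal N}\le C\sqrt r\,\ell(\sqrt r)\le C\varpi(r).$$

By (6.5) and (6.3), the remaining terms satisfy

$$\int_{\{s=0\}}m\,\mathfrak b_r\le CJ_0r,\qquad\int_{\mathcal O}e^{-\Lambda s}m\;k*_v(\Theta\omega_{Cr})\le CJ_{\mathcal O}\varpi(r).$$

Multiply (6.9) by $e^{-\Lambda s}m$ and integrate by means of Lemma 2.1(a). Recall that $m$ is constant along flights. For the integral over $\mathcal O$, integration in time gains a factor $\Lambda^{-1}$. Thus

$$J_T\le C(J_0+J_\Sigma+J_{\mathcal O}),\qquad J_{\mathcal O}\le CJ_0+C\Lambda^{-1}(J_\Sigma+J_{\mathcal O}).$$

For $J_\Sigma$ we need one more gain. On a flight from wall to wall, $\mathsf d'$ vanishes somewhere. So $s_+-s_-\ge\theta(p_-)/(C\langle v\rangle)$, and

$$e^{-\Lambda s_+}\le Ce^{-\Lambda s_-}\Big(\frac{\langle v\rangle}{\Lambda\,\theta(p_-)}\Big)^{1/4}.$$

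Together with (6.11), this yields

$$J_\Sigma\le C\big(J_0+J_{\mathcal O}+\Lambda^{-1/4}J_\Sigma\big).$$

The constants do not depend on $\Lambda$ or $\delta'$. Choose $\Lambda$ to be a sufficiently large polynomial in $T$. Then all three quantities are at most $CJ_0$. At $s=T$ we have $m=|x-x_0|^{-\alpha}$ and $\Theta\ge1$. Since $\delta'>\delta$ was arbitrary, (6.2) follows. ∎

**Corollary 6.2.** After enlarging $C_0$, we have $H\ge e^2$ and $\|\rho(T)\|_{C^{1/4}}\le H(T)$.

*Proof.* Take $\tilde F=F$, $\tilde E=E$ and $\alpha=5/2$. Let $r\le1$ and $S=\Omega\cap B(x_0,r/2)$, so that $|S|\ge cr^3$. For almost all $x,x'\in S$,

$$|\rho(T,x)-\rho(T,x')|\le\int\omega_r(T,x,v)\,dv.$$

Average in $x$ and use (6.2). The essential oscillation of $\rho(T)$ on $S$ is at most

$$Cr^{-3}\,r^{5/2}\,H(T)\,r^{3/4}=CH(T)r^{1/4}.\qquad∎$$

## 7. Proof of Theorem 2

**Uniqueness and stability under (6.1).** Let $F$ solve (1.1)–(1.3) on $[0,T]$ and satisfy (6.1). Let $\tilde F$ be any solution as in Theorem 2(c). Put $\delta(t)=\delta_0+\int_0^t\|E-\tilde E\|_\infty$.

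Apply Proposition 6.1 on $[0,t]$ with $\alpha=2$, and let $r\downarrow\delta(t)$. By (2.1),

$$\|E(t)-\tilde E(t)\|_\infty+\|F(t)-\tilde F(t)\|_1\le CH(t)\,\varpi(\delta(t)).$$

Thus $\delta'\le CH(t)\,\delta\log(e/\delta)$ while $\delta\le1$. Since $H$ is integrable on $(0,T)$, Osgood's lemma gives $\delta(t)\le C\delta_0^{\,c}$. This proves the estimate in (c). For $\delta_0=0$ it gives $F=\tilde F$.

It remains to construct a solution that satisfies (6.1).

**Continuation.** Suppose that $F\le A_0W_\beta$ is a solution on $[0,T_1]$ with $\mathcal K(T_1)\le1/6$. We allow $T_1=0$. We claim that $F$ extends to $[0,T_1+\tau]$ with $\mathcal K(T_1+\tau)\le1/3$. Here $\tau>0$ depends only on $A_0$, $M$ and an upper bound for $T_1$.

Extend $F$ by the approximations $F^j$ of Proposition 3.1. Let $\mathcal K^j$ be the quantity (6.1) for the resulting fields. It is continuous in time.

On $[T_1,T_1+1/j]$ we have $\|E^j\|_{W^{1,\infty}}\le Cj^{3/4}$, by the $W^{2,4}$ bound on the potential. At later times, as long as $\mathcal K^j\le1/3$, Corollary 6.2 applies to $F^j$. Then (2.2) with $q=\log H$ gives $\|E^j(t)\|_{W^{1,\infty}}\le C\log H(t-1/j)$. So for $t\le T_1+\tau$ and $\tau\le\min\{\tau_0,1\}$,

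$$\mathcal K^j(t)\le\frac16+C(2+T_1)\Big(j^{-1/4}+\int_{T_1}^{T_1+\tau}\log H\Big).$$

Since $\log H$ is locally integrable on $[0,\infty)$, the right side is below $1/3$ for small $\tau$ and large $j$. By continuity, $\mathcal K^j(T_1+\tau)\le1/3$. This bound passes to the limit by lower semicontinuity, which proves the claim.

The case $T_1=0$ proves part (a).

**Global bound.** Let $\|f_0\|_2\le\epsilon$, with $\epsilon$ small enough for Theorem 1. Then $A_0$, and hence the function $H$, depend only on $M$. We show that, for small $\epsilon$,

$$\mathcal K(T)\le1/3\quad\Longrightarrow\quad\mathcal K(T)\le1/6,\tag{7.1}$$

uniformly in $T$.

Combine (1.5), Corollary 6.2, and the interpolation inequality $\|g\|_\infty\le C\|g\|_{C^{1/4}}^{6/7}\|g\|_2^{1/7}$. For $t\le T$ this gives

$$\|\rho(t)-1\|_\infty\le R_\epsilon(t):=C_M\min\big\{e^{-\lambda_0t},\ H(t)^{6/7}\epsilon^{1/7}\big\}.$$

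Use (2.2) with $q=\log H(t)+t+q_1$, where $q_1\ge0$. We obtain

$$\mathcal K(T)\le C\int_0^\infty(1+t)\Big[\big(\log H(t)+t+q_1\big)R_\epsilon(t)+e^{-t-q_1}\Big]dt.$$

First fix $q_1$ so that the last term contributes at most $1/12$. The function $\log H$ has a logarithmic singularity at zero and polynomial growth at infinity. By dominated convergence, the first term therefore tends to zero with $\epsilon$. This proves (7.1).

Now alternate the continuation step with (7.1). The time steps are bounded below on bounded intervals. So we obtain a global solution with $\mathcal K(T)\le1/6$ for every $T$. Corollary 6.2 gives the Hölder continuity of its density, and the first part of this section gives uniqueness and stability. Theorem 2 is proved. ∎

## References

1. Y. Cao, C. Kim, D. Lee, *Global strong solutions of the Vlasov–Poisson–Boltzmann system in bounded domains*, Arch. Ration. Mech. Anal. 233 (2019), 1027–1130.
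2. K. Carrapatoso, S. Mischler, *The kinetic Fokker–Planck equation in a domain: ultracontractivity, hypocoercivity and long-time asymptotic behavior*, arXiv:2406.10112.
3. H. Chen, J. Jin, *Stationary Vlasov–Poisson–Boltzmann system in a convex domain*, arXiv:2606.04960.
4. G. Crippa, C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008), 15–46.
5. R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
6. R. DiPerna, P.-L. Lions, *Global weak solutions of Vlasov–Maxwell systems*, Comm. Pure Appl. Math. 42 (1989), 729–757.
7. R. Duan, F. Huang, Y. Wang, T. Yang, *Global well-posedness of the Boltzmann equation with large amplitude initial data*, Arch. Ration. Mech. Anal. 225 (2017), 375–424.
8. R. Duan, Y. Wang, *The Boltzmann equation with large-amplitude initial data in bounded domains*, Adv. Math. 343 (2019), 36–109.
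9. R. Esposito, Y. Guo, C. Kim, R. Marra, *Non-isothermal boundary in the Boltzmann theory and Fourier law*, Comm. Math. Phys. 323 (2013), 177–239.
10. R. Glassey, *The Cauchy Problem in Kinetic Theory*, SIAM, 1996.
11. Y. Guo, *The Vlasov–Poisson–Boltzmann system near Maxwellians*, Comm. Pure Appl. Math. 55 (2002), 1104–1135.
12. Y. Guo, *Decay and continuity of the Boltzmann equation in bounded domains*, Arch. Ration. Mech. Anal. 197 (2010), 713–809.
13. Z. Jiang, Y. Wang, H. Xiong, *Global well-posedness of Vlasov–Poisson–Boltzmann equations with neutral initial data and small relative entropy*, arXiv:2502.08516.
14. C. Kim, *Formation and propagation of discontinuity for Boltzmann equation in non-convex domains*, Comm. Math. Phys. 308 (2011), 641–701.
15. J.-i. Kim, D. Lee, *On the large amplitude solution of the Boltzmann equation with large external potential and boundary effects*, arXiv preprint, September 2024.
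16. G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006), 68–79.
17. R. Medina Rodriguez, *The Boltzmann equation on smooth and cylindrical domains with Maxwell boundary conditions*, arXiv:2510.13260.
18. S. Mischler, *Kinetic equations with Maxwell boundary conditions*, Ann. Sci. Éc. Norm. Supér. 43 (2010), 719–760.
19. G. Wang, Y. Wang, *Global stability of Boltzmann equation with large external potential for a class of large oscillation data*, J. Differential Equations 267 (2019), 3610–3645.
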